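\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[left=0.95in,right=0.95in,top=0.95in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\diver}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\title[Area and multiplicity raise the index in the three-sphere]
{Area and multiplicity raise the genus bound for the index of minimal
surfaces in the round three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Carlotto proved that a closed orientable minimal immersion of genus
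$g\ge2$ in the round three-sphere has Morse index at least
$5+\lceil 2g/3\rceil$. Under the same hypotheses, we show that one can
add to this bound a term of order
$\mathrm{Area}^{3/2}/(\mathrm{Area}+g)^{1/2}$. In particular, the
coefficient $2/3$ increases whenever the area is at least a fixed
fraction of the genus, however small. We also show that a point of
multiplicity $m$ forces the index to be at least $4+(2g+m)/3$. Both
results have nonorientable counterparts.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

The round three-sphere contains closed minimal surfaces of every genus
\cite{Lawson}, and one would like to know how unstable such a surface
must be, given its topology and its size. The Morse index $I$ is known
in few cases. It equals one for the equator and five for the Clifford
torus, and by work of Simons~\cite{Simons} and Urbano~\cite{Urbano} no
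other closed connected orientable example has $I\le5$. For Lawson's
surfaces $\xi_{g,1}$ it equals $2g+3$, as shown by Kapouleas and
Wiygul~\cite{KW}; see also Karpukhin and Schulz~\cite{KS}.

General lower bounds go back to Ros' use of harmonic one-forms as test
functions~\cite{Ros}. In the three-sphere, Savo~\cite{Savo} obtained
$I\ge4+g/2$ for genus $g\ge1$, and Carlotto~\cite{Carlotto} recently
improved this to
\begin{equation}\label{eq:carlotto}
 I\ge5+\left\lceil\frac{2g}{3}\right\rceil\qquad(g\ge2).
\end{equation}
As for size, Caniato~\cite{Caniato} proved that the area is at most a
constant multiple of $1+I$, in any closed ambient three-manifold of
positive scalar curvature. His bound adds nothing to
\eqref{eq:carlotto} unless the area exceeds a definite multiple of the
genus. Here we show that the size of the surface is controlled by the
\emph{excess} of the index over $2g/3$, so that new terms can be added
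to \eqref{eq:carlotto} at no cost in the existing ones.

Let $F:M\to S^3\subset\R^4$ be a smooth minimal immersion of a closed
connected orientable surface of genus $g$ into the unit sphere. We
denote by $h$ the induced metric, by $|M|$ its area, by $\nu$ a unit
normal and by $A$ the shape operator. With $\Delta=\diver\nabla$, the
Jacobi operator is
\[
 J=-\Delta-|A|^2-2,
\]
and $I$ is the number of its negative eigenvalues. Eigenvalues are
always counted with multiplicity.

\begin{theorem}\label{thm:area}
There is a universal constant $c>0$ such that, if $g\ge2$, then
\begin{equation}\label{eq:area}
 I\ge5+\left\lceil\frac{2g}{3}\right\rceil
   +\left\lfloor\frac{c\,|M|^{3/2}}{(|M|+g)^{1/2}}\right\rfloor .
\end{equation}
\end{theorem}

The new term tends to infinity along any sequence with
$|M|/g^{1/3}\to\infty$. When the area is proportional to the genus, it
changes the leading coefficient.

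\begin{corollary}\label{cor:slope}
If $g\ge2$ and $|M|\ge\varepsilon g$ for some $0<\varepsilon\le1$, then
\[
 I\ge4+\left(\frac23+\frac c2\,\varepsilon^{3/2}\right)g .
\]
\end{corollary}

Our second estimate has explicit constants, and measures size by the
number of sheets through a point.

\begin{theorem}\label{thm:mult}
Let $m=\max_{x\in S^3}\#F^{-1}(x)$, and let $b$ be the number of
eigenvalues of $J$ in $(-2,0)$. If $g\ge2$, then
\begin{equation}\label{eq:mult}
 3I\ge2g+3b+12+\max\{m,3\}.
\end{equation}
\end{theorem}

This contains \eqref{eq:carlotto}, which reads $3I\ge2g+15$, and gains
one for each sheet beyond the third. Theorem~\ref{thm:area} will be
deduced from the following statement, according to which the excess
controls the whole nonnegative spectrum of $J$, with no further
dependence on the genus or the area.

\begin{theorem}\label{thm:spectrum}
If $g\ge2$ and $T\ge2$, then $J$ has at most
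$204\,(3I-2g+1)\,T^{3/2}$ eigenvalues in $[0,T)$.
\end{theorem}

\begin{remark}[Sharpness]
Ejiri and Micallef~\cite[Theorem~4.3]{EM} proved that
$I\le C(|M|+g)$. Hence the new term in \eqref{eq:area} has the optimal
order, namely $|M|$, in the range $|M|\ge g$.
\end{remark}

The natural statement in the whole range would be the following.

\begin{conjecture}\label{conj:linear}
There is a universal constant $c'>0$ such that $I\ge 2g/3+c'|M|$.
\end{conjecture}

We do not prove this: Theorem~\ref{thm:area} misses it by the factor
$(|M|/(|M|+g))^{1/2}$. Our estimates also give nothing beyond
\eqref{eq:carlotto} for embedded surfaces of small area, and so they
leave open the classification of index seven proposed in
\cite[Conjecture~1.4]{Carlotto}.

We next consider nonorientable surfaces, for which $J$ acts on sections
of the normal bundle and $g$ denotes the genus of the orientation double
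cover. Improving on Chen~\cite{Chen}, Carlotto proved
$I\ge5+\lceil(g+1)/3\rceil$ in this setting
\cite[Theorem~1.5]{Carlotto}. The same two terms can be added.

\begin{theorem}\label{thm:onesided}
Let $F:M\to S^3$ be a smooth minimal immersion of a closed connected
nonorientable surface with $g\ge2$. With $c$, $m$ and $b$ as above,
\[
 I\ge5+\left\lceil\frac{g+1}{3}\right\rceil
   +\left\lfloor\frac{c\,|M|^{3/2}}{(|M|+g)^{1/2}}\right\rfloor
 \qquad\text{and}\qquad
 3I\ge g+3b+13+\max\{m,3\}.
\]
\end{theorem}

We conclude with an outline of the proofs. Set $L=J+2$. As in
\cite{Ros,Savo,ACS}, we count $\R^4$-valued fields on which the
quadratic form of $L$ is nonpositive. We start from the fields
$fF+\alpha^\#$ with $d\alpha=0$ and $\delta\alpha=2f$, and from the
identity that they satisfy. Both are taken from \cite{Carlotto}, where
the identity is derived from the energy--area comparison of \cite{EM}.
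The new step, in Section~\ref{sec:sources}, is to combine these fields
with solutions of \emph{inhomogeneous} equations for $L$. Point sources
on a fiber of $F$ give Theorem~\ref{thm:mult}. Square-integrable sources
show that, for suitable $t\in(0,2)$, the resolvent inequality
\[
 \sum_{a=1}^4F_a(L-t)^{-1}F_a\ \ge\ (L-t-2)^{-1}
\]
holds on a subspace of codimension at most $3I-2g+1$.

In Section~\ref{sec:growth} we iterate this inequality, using spherical
harmonics of $S^3$ as multipliers. Multiplication by coordinate
functions is a classical source of eigenvalue inequalities, see
\cite{YY,HS}, and the iteration is an operator analogue of the
Keller--Osserman estimate for $\Delta u\ge u^2$ \cite{Keller,Osserman}.
Polynomials of degree about $T^{1/2}$ suffice to reach the level $T$,
and they span a space of dimension about $T^{3/2}$. This yields
Theorem~\ref{thm:spectrum}. In Section~\ref{sec:proofs} we compare it
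with Hassannezhad's upper bound for Laplace eigenvalues~\cite{Has} to
obtain Theorem~\ref{thm:area}.

\section{Geometric preliminaries and harmonic one-forms}
\label{sec:preliminaries}

We treat the orientable and nonorientable cases together, and assume
$g\ge2$ from now on. Put $\beta=2-\chi(M)$, so that $\beta=2g$ in the
first case and $\beta=g+1$ in the second.

If $M$ is orientable, let $\Sigma=M$ and call every function,
distribution, one-form or $\R^4$-valued field on $\Sigma$
\emph{admissible}. Otherwise let $\Sigma$ be the orientation double
cover, keep the names $F$ and $h$ for the lifts, and call these objects
admissible if they change sign under pullback by the deck
transformation. In both cases $\Sigma$ has genus $g$, its unit normal
$\nu$ is admissible, and the normal sections along $M$ are the fields
$f\nu$ with $f$ admissible. Multiplication by a polynomial in $F$
preserves admissibility. Unless stated otherwise, operators act on
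admissible functions, $L^2$ is the space of admissible square-integrable
functions, and $(\cdot,\cdot)$ and $\|\cdot\|$ are computed by
integration over $(\Sigma,h)$.

Tangent vectors are identified with their images under $dF$. If $\alpha$
is an admissible one-form, its metric dual $\alpha^\#$ is then an
admissible $\R^4$-valued field. We write
$\delta\alpha=-\diver\alpha^\#$. With $S=|A|^2$ and $K_h$ the Gauss
curvature, one has
\begin{equation}\label{eq:geometry}
 A^2=\frac S2\,\mathrm{Id},\quad K_h=1-\frac S2,\quad
 d\nu=-A,\quad \Delta F=-2F,\quad \Delta\nu=-S\nu .
\end{equation}
The Hopf differential is holomorphic and not identically zero, so $A$ is
invertible away from finitely many umbilics. Set
\[
 L=-\Delta-S=J+2,\qquad
 \T(V,W)=\int_\Sigma\bigl(\langle dV,dW\rangle-S\langle V,W\rangle\bigr),
 \qquad \T(V)=\T(V,V),
\]
for scalar or $\R^4$-valued $V$ and $W$. Let $n(t)$ be the number of
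eigenvalues of $L$ that are smaller than $t$. Thus $I=n(2)$.

For $x\in\R^4$ write $F_x=\langle F,x\rangle$ and
$\nu_x=\langle\nu,x\rangle$. Then $L\nu_x=0$. If $\nu_x\equiv0$, then
$A\nabla F_x=0$, so the tangential part $\nabla F_x$ of $x$ vanishes and
$x=F_xF$ everywhere, which forces $x=0$. Hence $\dim\ker L\ge4$ and
\begin{equation}\label{eq:simons}
 I\ge n(0)+4+b .
\end{equation}
From \eqref{eq:geometry} we also obtain, for any function $f$,
\begin{equation}\label{eq:products}
 L(fF)=(Lf+2f)F-2\nabla f,\qquad L(f\nu)=-(\Delta f)\nu+2A\nabla f .
\end{equation}

We shall use two elementary dimension counts.

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item[(i)] Let $\xi\mapsto f_\xi$ be a linear map from a
finite-dimensional space $\mathcal X$ to $L^2$. The pairs
$(\xi,\alpha)$, where $\xi\in\mathcal X$ and $\alpha$ is an admissible
$H^1$ one-form with $d\alpha=0$ and $\delta\alpha=2f_\xi$, form a space
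of dimension at least $\dim\mathcal X+\beta-1$.
\item[(ii)] A space of admissible $\R^4$-valued $H^1$ fields on which
$\T(V)-t\|V\|^2$ is negative definite has dimension at most $4n(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The equations for $\alpha$ are solvable precisely when $f_\xi$ has
mean zero, and two solutions differ by an admissible harmonic form. If
$M$ is orientable, there is at most one linear condition on $\xi$, and
there are $2g=\beta$ independent harmonic forms. If not, the mean of
$f_\xi$ vanishes automatically. The Hodge star exchanges even and odd
harmonic forms, so the admissible ones have dimension $g=\beta-1$.

(ii) Project the four components onto the eigenspaces of $L$ with
eigenvalues below $t$. A field in the kernel of this map satisfies
$\T(V)\ge t\|V\|^2$, and is therefore zero.
\end{proof}

\begin{lemma}\label{lem:harmonic}
If $\eta$ is a harmonic one-form on $\Sigma$ with $L\eta^\#=0$, then
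$\eta=0$.
\end{lemma}
\begin{proof}
Pairing $\eta^\#$ with the second formula in \eqref{eq:products} gives
$(\eta^\#,A\nabla f)=0$ for every smooth function $f$ on $\Sigma$, that
is, $\diver(A\eta^\#)=0$. Away from the umbilics define
$Y=A^{-1}\eta^\#$. Then $A\eta^\#=(S/2)Y$, so $\diver(SY)=0$.

In a conformal coordinate $z$, the second fundamental form is
$\operatorname{Re}(q\,dz^2)$ with $q$ holomorphic. Setting $y=dz(Y)$, we
have $\eta=\operatorname{Re}(qy\,dz)$. Since $\eta$ is harmonic, $qy$ is
holomorphic, and so $y$ is meromorphic with poles only at umbilics.

Away from the umbilics, $Y$ thus preserves both the conformal class and
the area form of the metric $(S/2)h$, and so it is a Killing field for
that metric. The latter is induced by the polar immersion $\nu$, which
has unit normal $F$ and shape operator $A^{-1}$, so its curvature is
$1-2/S$. It follows that $Y(S)=0$, and hence $\diver Y=0$. If
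$h=e^{2\omega}|dz|^2$, this reads
\[
 \operatorname{Re}\,(y'+2\omega_zy)=0 .
\]
At a pole of order $k\ge1$, the term $\operatorname{Re}y'$ would have
size $|z|^{-k-1}$ along some ray, while the other term is $O(|z|^{-k})$.
Therefore $y$ has no poles, and $y\,\partial_z$ is a holomorphic vector
field on $\Sigma$. It vanishes because $g\ge2$.
\end{proof}

\section{The energy--area identity with sources}\label{sec:sources}

We first recall \cite[Proposition~3.1]{Carlotto}: for a function $f$ and
a one-form $\alpha$ of class $H^1$,
\begin{equation}\label{eq:square}
 \T(fF+\alpha^\#)
 =\T(f)-2\|f\|^2+\|d\alpha\|^2+\|\delta\alpha-2f\|^2 .
\end{equation}
Indeed, \eqref{eq:products} gives $\T(fF)=\T(f)+2\|f\|^2$ and
$\T(fF,\alpha^\#)=-2(f,\delta\alpha)$. The Euclidean derivative of
$\alpha^\#$ has squared norm $|\nabla\alpha|^2+(1+S/2)|\alpha|^2$, so
Bochner's formula gives
$\T(\alpha^\#)=\int_\Sigma(|\nabla\alpha|^2+K_h|\alpha|^2)
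=\|d\alpha\|^2+\|\delta\alpha\|^2$.

Our first extension allows logarithmic poles on a fiber of $F$. For
$x\in S^3$, let $\mathcal G_x$ be the space of admissible distributions
$f$ such that $Lf$ is a linear combination of Dirac masses at the points
of $\Sigma$ where $F=x$. In a conformal coordinate centered at such a
point, $f$ is a multiple of $\log|z|$ plus a function that lies in
$W^{2,p}$ for all $p<\infty$. In particular, $\nabla f$ and $f\nabla f$
are integrable, while $f\in L^p$ and $f\,(F-x)\in W^{1,p}$ for all
$p<\infty$.

\begin{proposition}\label{prop:point}
Let $f\in\mathcal G_x$, let $\varphi$ be smooth, and let $\alpha$ be an
$H^1$ one-form with $d\alpha=0$ and $\delta\alpha=2(f+\varphi)$. Then
\begin{equation}\label{eq:point}
 \T\bigl(f\,(F-x)+\varphi F+\alpha^\#\bigr)=\T(\varphi)-2\|f+\varphi\|^2 .
\end{equation}
\end{proposition}
\begin{proof}
Put $Z=f\,(F-x)$ and $W=\varphi F+\alpha^\#$. By elliptic regularity,
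$W\in W^{1,p}$ for all $p<\infty$. Since $F-x$ vanishes on the support
of the measure $Lf$, we have $LZ=2fF-2\nabla f$ as distributions. By
density,
\[
 \T(Z,X)=2\int_\Sigma\langle fF-\nabla f,X\rangle
 \qquad\text{for all }X\in W^{1,p},\ p>2 .
\]
Taking $X=Z$ and using $\Delta F_x=-2F_x$, we find
\[
 \T(Z)=\int_\Sigma\bigl(2f^2(1-F_x)+\langle\nabla(f^2),\nabla F_x\rangle\bigr)
      =2\|f\|^2 .
\]
Taking $X=W$, we find
\[
 \T(Z,W)=2(f,\varphi)-2(f,\delta\alpha)=-4\|f\|^2-2(f,\varphi).
\]
Finally, \eqref{eq:square} gives
$\T(W)=\T(\varphi)-2\|\varphi\|^2+4\|f\|^2$. The sum
$\T(Z)+2\T(Z,W)+\T(W)$ is the right-hand side of \eqref{eq:point}.
\end{proof}

We now pass to square-integrable sources. Fix $t\in(0,2)$ such that
neither $t$ nor $t+2$ is an eigenvalue of $L$. Let $F_1,\dots,F_4$ be
the components of $F$, and consider the compact self-adjoint operators
on $L^2$
\[
 G=(L-t)^{-1},\qquad G'=(L-t-2)^{-1},\qquad
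 \mathcal R=\sum_{a=1}^4F_aGF_a-G' .
\]

\begin{proposition}\label{prop:resolvent}
The operator $\mathcal R$ has at most $4n(t)-n(t+2)-\beta+1$ negative
eigenvalues.
\end{proposition}
\begin{proof}
Let $\mathcal U\subset L^2$ be a finite-dimensional space on which
$\mathcal R$ is negative definite, and let $\mathcal E$ be the sum of
the eigenspaces of $L$ with eigenvalues below $t+2$. Consider the
triples $(\mu,\varphi,\alpha)$ with $\mu\in\mathcal U$,
$\varphi\in\mathcal E$ and $\alpha$ admissible, such that
\[
 d\alpha=0,\qquad\delta\alpha=2f,\qquad\text{where }f=G'\mu+\varphi .
\]
By Lemma~\ref{lem:count}(i), they form a space of dimension at least
$\dim\mathcal U+n(t+2)+\beta-1$. To each triple we associate the field
\[
 V=W-G(\mu F),\qquad W=fF+\alpha^\#,
\]
where $G$ acts on each component. Write $\T_s(V)=\T(V)-s\|V\|^2$. Since
$|W|^2=f^2+|\alpha|^2$, identity \eqref{eq:square} gives
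$\T_t(W)=\T_{t+2}(f)-t\|\alpha\|^2$. Since $\langle W,F\rangle=f$, it
follows that
\[
 \T_t(V)=\T_{t+2}(f)-t\|\alpha\|^2-2(\mu,f)+\sum_{a=1}^4(GF_a\mu,F_a\mu).
\]
On the other hand, $\varphi=f-G'\mu$ satisfies
$\T_{t+2}(\varphi)=\T_{t+2}(f)-2(\mu,f)+(G'\mu,\mu)$. Therefore
\begin{equation}\label{eq:three}
 \T_t(V)=(\mathcal R\mu,\mu)+\T_{t+2}(\varphi)-t\|\alpha\|^2 .
\end{equation}
The right-hand side is negative unless the triple is zero. Hence the map
$(\mu,\varphi,\alpha)\mapsto V$ is injective, and
Lemma~\ref{lem:count}(ii) yields
$\dim\mathcal U+n(t+2)+\beta-1\le4n(t)$.
\end{proof}

\section{Polynomial growth of the Jacobi spectrum}\label{sec:growth}

We keep $t$, $G$, $G'$ and $\mathcal R$ as above, and define
\[
 K=3I-\beta+1 .
\]
Let $\mathcal B$ be spanned by the eigenfunctions of $\mathcal R$ with
negative eigenvalues, together with the eigenfunctions of $L$ with
eigenvalues in $(t,t+2)$. The latter span a space of dimension
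$n(t+2)-n(t)$. Proposition~\ref{prop:resolvent} and $n(t)\le I$ give
\begin{equation}\label{eq:B}
 \dim\mathcal B\le3n(t)-\beta+1\le K .
\end{equation}

\begin{lemma}\label{lem:linear}
Let $\rho>0$ and $G_\rho=G-\rho/8$. Every $\mu\in\mathcal B^\perp$
satisfies
\[
 (G\mu,\mu)\le\frac12\|\mu\|^2
 \qquad\text{and}\qquad
 \sum_{a=1}^4(G_\rho F_a\mu,F_a\mu)\ge(1+\rho)(G_\rho\mu,\mu).
\]
\end{lemma}
\begin{proof}
The expansion of $\mu$ in eigenfunctions of $L$ involves only
eigenvalues $\lambda\notin[t,t+2]$. On the corresponding eigenspace, $G$
acts as $y=(\lambda-t)^{-1}<1/2$, which proves the first claim, and $G'$
acts as $y/(1-2y)$. For every $y<1/2$,
\[
 \frac{y}{1-2y}-y=\frac{2y^2}{1-2y}\ge\rho\Bigl(y-\frac\rho8\Bigr).
\]
Indeed, the right-hand side is negative if $y\le0$, and for $0<y<1/2$ we
use $2y^2-\rho(y-\rho/8)=2(y-\rho/4)^2\ge0$. Consequently
\[
 (G'\mu,\mu)-\frac\rho8\|\mu\|^2\ge(1+\rho)(G_\rho\mu,\mu).
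\]
The second claim follows, because $(\mathcal R\mu,\mu)\ge0$ and
$\sum_aF_a^2=1$.
\end{proof}

Let $\mathcal P_k$ be the space of restrictions to $S^3$ of polynomials
of degree at most $k$, and set
\[
 \mathcal S_k=\{\mu\in L^2:\ P(F)\mu\in\mathcal B^\perp
                \text{ for all }P\in\mathcal P_k\}.
\]
Spherical harmonics of degree $i$ on $S^3$ span a space of dimension
$(i+1)^2$. By \eqref{eq:B},
\begin{equation}\label{eq:codim}
 \operatorname{codim}\mathcal S_k\le K\sum_{i=0}^k(i+1)^2
 \le\frac K3\,(k+2)^3 .
\end{equation}

Let $U_i$ be the Chebyshev polynomials of the second kind, defined by
\begin{equation}\label{eq:cheb}
 U_{-1}=0,\qquad U_0=1,\qquad U_{i+1}(s)+U_{i-1}(s)=2sU_i(s).
\end{equation}
The addition formula \cite[Chapter~IV, \S2]{SW} provides real spherical
harmonics $H_{i,l}$ of degree $i$ with
\begin{equation}\label{eq:addition}
 \sum_lH_{i,l}(x)H_{i,l}(x')=U_i(\langle x,x'\rangle)
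 \qquad(x,x'\in S^3).
\end{equation}
All zeros of $U_i$ lie in $(-1,1)$, so $U_i$ is positive and convex on
$[1,\infty)$. Since $U_i(1)=i+1$ and $U_i'(1)=i(i+1)(i+2)/3$, we have
\begin{equation}\label{eq:chebgrowth}
 U_i(1+\rho)\ge(i+1)\Bigl(1+\frac{i^2\rho}{3}\Bigr)\qquad(\rho\ge0).
\end{equation}

\begin{lemma}\label{lem:step}
Suppose that $(G\mu,\mu)\le\rho\|\mu\|^2$ on $\mathcal S_k$, where
$\rho>0$. If $j$ is a positive integer with $j^2\rho\ge18$, then
$(G\mu,\mu)\le(\rho/4)\|\mu\|^2$ on $\mathcal S_{k+j}$.
\end{lemma}
\begin{proof}
Fix $\mu\in\mathcal S_{k+j}$ with $\|\mu\|=1$. For $i\le j$, the
functions $\mu_{i,l}=H_{i,l}(F)\mu$ belong to
$\mathcal S_k\subset\mathcal B^\perp$. The space of polynomial functions
on $S^3\times S^3$ is the tensor square of the space of polynomial
functions on $S^3$. It therefore carries a unique linear functional
$\Lambda$ with
\[
 \Lambda\bigl[P(x)\widetilde P(x')\bigr]
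 =\bigl(G_\rho P(F)\mu,\widetilde P(F)\mu\bigr).
\]
Put $a_i=\Lambda[U_i(\langle x,x'\rangle)]$, so that $a_{-1}=0$ and
$a_0=(G\mu,\mu)-\rho/8$. By \eqref{eq:addition} and \eqref{eq:cheb},
\[
 a_i=\sum_l(G_\rho\mu_{i,l},\mu_{i,l}),\qquad
 a_{i+1}+a_{i-1}=2\sum_l\sum_{a=1}^4(G_\rho F_a\mu_{i,l},F_a\mu_{i,l}).
\]
Applying Lemma~\ref{lem:linear} to each $\mu_{i,l}$, we obtain
\[
 e_i:=a_{i+1}+a_{i-1}-2(1+\rho)a_i\ge0\qquad(0\le i<j).
\]
Solving this recurrence with the help of \eqref{eq:cheb} gives
\[
 a_j=U_j(1+\rho)\,a_0+\sum_{i=0}^{j-1}U_{j-1-i}(1+\rho)\,e_i
 \ge U_j(1+\rho)\,a_0 .
\]
On the other hand, $\sum_l\|\mu_{j,l}\|^2=U_j(1)=j+1$, so the hypothesis
gives $a_j\le\frac78\rho\,(j+1)$. By \eqref{eq:chebgrowth},
$U_j(1+\rho)\ge7(j+1)$. Hence $a_0\le\rho/8$, which is the assertion.
\end{proof}

\begin{proposition}\label{prop:growth}
For every $T\ge2$, one has $n(T+2)\le I+204\,K\,T^{3/2}$.
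\end{proposition}
\begin{proof}
Set $\rho_i=4^{-i}/2$ and $k_i=6(2^i-1)$ for $i\ge0$. We claim that
$(G\mu,\mu)\le\rho_i\|\mu\|^2$ on $\mathcal S_{k_i}$. For $i=0$ this is
the first part of Lemma~\ref{lem:linear}. The inductive step is
Lemma~\ref{lem:step} with $j=6\cdot2^i$, for which $j^2\rho_i=18$.

Every nonzero combination $\mu$ of eigenfunctions of $L$ with
eigenvalues in $(t,t+2\cdot4^i)$ satisfies
$(G\mu,\mu)>\rho_i\|\mu\|^2$, and so lies outside $\mathcal S_{k_i}$. By
\eqref{eq:codim},
\[
 n(t+2\cdot4^i)-n(t)\le\frac K3\,(6\cdot2^i)^3=72\,K\,8^i .
\]
Choose the least $i\ge0$ with $2\cdot4^i\ge T$. Then $4^i\le2T$, and so
\[
 n(t+T)\le I+72\,K\,(2T)^{3/2}\le I+204\,K\,T^{3/2}.
\]
This holds for all but finitely many $t\in(0,2)$. Since $n$ is
continuous from the left, we conclude by letting $t\uparrow2$.
\end{proof}

\section{Proofs of the index estimates}\label{sec:proofs}

Theorem~\ref{thm:spectrum} is Proposition~\ref{prop:growth} with
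$\beta=2g$. The next two proofs are written in terms of $\beta$, and do
not use orientability.

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Choose $x\in S^3$ with $m$ preimages in $M$, and choose one point of
$\Sigma$ over each of them. Let $e:\ker L\to\R^m$ be evaluation at these
points. The admissible combinations of Dirac masses on $\{F=x\}$ form a
copy of $\R^m$. By the Fredholm alternative, those of the form $Lf$ make
up the orthogonal complement of the image of $e$. Hence
\[
 \dim\mathcal G_x=\dim\ker L+m-\operatorname{rank}e=m+\dim\ker e .
\]
The nonzero function $\nu_x$ lies in $\ker e$, because $\nu$ is
perpendicular to $F$. As $\mathcal G_x$ also contains $\ker L$, we get
\begin{equation}\label{eq:dimG}
 \dim\mathcal G_x\ge1+\max\{m,3\}.
\end{equation}

Let $\mathcal E_-$ be the sum of the negative eigenspaces of $L$.
Consider the triples $(f,\varphi,\alpha)$ with $f\in\mathcal G_x$,
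$\varphi\in\mathcal E_-$ and $\alpha$ admissible, such that $d\alpha=0$
and $\delta\alpha=2(f+\varphi)$. By Lemma~\ref{lem:count}(i), they form
a space of dimension at least $\dim\mathcal G_x+n(0)+\beta-1$. Send each
triple to the orthogonal projection onto $\mathcal E_-^{\oplus4}$ of the
field
\[
 V=f\,(F-x)+\varphi F+\alpha^\# .
\]

This map is injective. Indeed, if the projection vanishes, then
$\T(V)\ge0$, with equality only if $LV=0$. By
Proposition~\ref{prop:point}, $\T(V)=\T(\varphi)-2\|f+\varphi\|^2$, and
both terms are nonpositive. It follows that $\varphi=0$, $f=0$ and
$LV=0$. Then $\alpha$ is harmonic and $V=\alpha^\#$, so $\alpha=0$ by
Lemma~\ref{lem:harmonic}.

Comparing dimensions and using \eqref{eq:dimG}, we obtain
$3n(0)\ge\beta+\max\{m,3\}$. Together with \eqref{eq:simons}, this gives
\begin{equation}\label{eq:multbeta}
 3I\ge\beta+3b+12+\max\{m,3\},
\end{equation}
which is \eqref{eq:mult} when $\beta=2g$.
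\end{proof}

For the area estimate we need the following result of
Hassannezhad~\cite[Theorem~1.1]{Has}, which refines a theorem of
Korevaar~\cite{Korevaar}. On a closed Riemannian surface, the $k$-th
Laplace eigenvalue times the area is at most a universal multiple of
$k+v$, where $v$ is the infimum of the areas of conformal metrics with
curvature at least $-1$. In our case the hyperbolic metric has area
$2\pi(\beta-2)$. Thus there is a universal constant $C_0\ge1$ such that,
for every $k\ge1$, the operator $-\Delta$ on ordinary functions on $M$
has at least $k$ eigenvalues not exceeding
\begin{equation}\label{eq:has}
 C_0\,\frac{k+\beta}{|M|}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Set
\[
 X=\frac{|M|^{3/2}}{(|M|+g)^{1/2}},\qquad R=I+|M|,\qquad
 k=\lceil8R\rceil,\qquad T=\frac{12\,C_0R}{|M|}.
\]
Then $T\ge2$ and $k\le9R$, while $\beta\le3R$ by \eqref{eq:multbeta}. By
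\eqref{eq:has}, there is a $k$-dimensional space of functions $u$ on $M$
whose lifts to $\Sigma$ satisfy $\|du\|^2\le T\|u\|^2$. The fields
$u\nu$ are admissible, and \eqref{eq:products} gives
\[
 \T(u\nu)=\|du\|^2\le T\|u\nu\|^2 .
\]
Lemma~\ref{lem:count}(ii) now yields $4n(T+2)\ge k\ge8R$. By
Proposition~\ref{prop:growth},
\[
 R\le2R-I\le n(T+2)-I\le204\,K\,T^{3/2},
\]
that is,
\begin{equation}\label{eq:KR}
 K\ge\frac{|M|^{3/2}}{204\,(12\,C_0)^{3/2}\,R^{1/2}} .
\end{equation}
Note that $I\le K+\beta\le K+2g$. If $K\le|M|$, it follows that
$R\le2(|M|+g)$, and we insert this in \eqref{eq:KR}. If $K>|M|$, then
$K>X$ directly. In either case $K\ge c_1X$ for a universal constant
$c_1>0$.

Finally, let $c=c_1/19$ and $E=I-5-\beta/3$. Then $K=3E+16$, and $E\ge0$
by \eqref{eq:multbeta}. If $cX\ge1$, then $3E\ge19cX-16\ge3cX$. If
$cX<1$, then $\lfloor cX\rfloor=0$. Thus $E\ge\lfloor cX\rfloor$ in both
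cases. Since $I$ is an integer,
\begin{equation}\label{eq:areabeta}
 I\ge5+\left\lceil\frac\beta3\right\rceil+\lfloor cX\rfloor ,
\end{equation}
which is \eqref{eq:area} when $\beta=2g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slope}]
The quantity $X$ increases with $|M|$, so
$X\ge\varepsilon^{3/2}(1+\varepsilon)^{-1/2}g\ge\varepsilon^{3/2}g/2$.
Now use \eqref{eq:area} and $\lfloor cX\rfloor\ge cX-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onesided}]
Take $\beta=g+1$ in \eqref{eq:areabeta} and \eqref{eq:multbeta}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACS}
L. Ambrozio, A. Carlotto, and B. Sharp, \emph{Comparing the Morse index
and the first Betti number of minimal hypersurfaces}, J. Differential
Geom. \textbf{108} (2018), 379--410.

\bibitem{Caniato}
R. Caniato, \emph{Topology, Morse index, and area of minimal surfaces in
three-manifolds}, preprint (2026), arXiv:2609.32001.

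\bibitem{Carlotto}
A. Carlotto, \emph{There exist no embedded index six minimal surfaces in
the round three-sphere}, preprint (2026), arXiv:2611.36543.

\bibitem{Chen}
S. Chen, \emph{Index of minimal hypersurfaces in real projective
spaces}, Int. Math. Res. Not. IMRN (2024), no.~10, 8592--8608.

\bibitem{EM}
N. Ejiri and M. Micallef, \emph{Comparison between second variation of
area and second variation of energy of a minimal surface}, Adv. Calc.
Var. \textbf{1} (2008), 223--239.

\bibitem{HS}
E. M. Harrell II and J. Stubbe, \emph{On trace identities and universal
eigenvalue estimates for some partial differential operators}, Trans.
Amer. Math. Soc. \textbf{349} (1997), 1797--1809.

\bibitem{Has}
A. Hassannezhad, \emph{Conformal upper bounds for the eigenvalues of the
Laplacian and Steklov problem}, J. Funct. Anal. \textbf{261} (2011),
3419--3436.

\bibitem{KW}
N. Kapouleas and D. Wiygul, \emph{The index and nullity of the Lawson
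surfaces $\xi_{g,1}$}, Camb. J. Math. \textbf{8} (2020), 363--405.

\bibitem{KS}
M. Karpukhin and M. B. Schulz, \emph{Index and nullity of minimal
surfaces via representation theory}, preprint (2026), arXiv:2610.03023.

\bibitem{Keller}
J. B. Keller, \emph{On solutions of $\Delta u=f(u)$}, Comm. Pure Appl.
Math. \textbf{10} (1957), 503--510.

\bibitem{Korevaar}
N. Korevaar, \emph{Upper bounds for eigenvalues of conformal metrics},
J. Differential Geom. \textbf{37} (1993), 73--93.

\bibitem{Lawson}
H. B. Lawson, Jr., \emph{Complete minimal surfaces in $S^3$}, Ann. of
Math. (2) \textbf{92} (1970), 335--374.

\bibitem{Osserman}
R. Osserman, \emph{On the inequality $\Delta u\ge f(u)$}, Pacific J.
Math. \textbf{7} (1957), 1641--1647.

\bibitem{Ros}
A. Ros, \emph{One-sided complete stable minimal surfaces}, J.
Differential Geom. \textbf{74} (2006), 69--92.

\bibitem{Savo}
A. Savo, \emph{Index bounds for minimal hypersurfaces of the sphere},
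Indiana Univ. Math. J. \textbf{59} (2010), 823--837.

\bibitem{Simons}
J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of
Math. (2) \textbf{88} (1968), 62--105.

\bibitem{SW}
E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on
Euclidean Spaces}, Princeton University Press, Princeton, NJ, 1971.

\bibitem{Urbano}
F. Urbano, \emph{Minimal surfaces with low index in the
three-dimensional sphere}, Proc. Amer. Math. Soc. \textbf{108} (1990),
989--992.

\bibitem{YY}
P. C. Yang and S.-T. Yau, \emph{Eigenvalues of the Laplacian of compact
Riemann surfaces and minimal submanifolds}, Ann. Scuola Norm. Sup. Pisa
Cl. Sci. (4) \textbf{7} (1980), 55--63.
\end{thebibliography}
\end{document}
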